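\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{main*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sub-Lemma}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}\def\FF{{\mathbb F}}\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\D{{\mathcal D}}\def\E{{\mathcal E}}\def\K{{\mathcal K}}
\def\cP{{\mathcal P}}\def\T{{\mathcal T}}\def\U{{\mathcal U}}
\def\V{{\mathcal V}}\def\X{{\mathcal X}}\def\Z{{\mathcal Z}}
\def\ii{\sqrt{-1}}\def\pt{{\mathsf p}}\def\wM{\widetilde M}\def\wE{\widetilde E}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Jac}{Jac}\DeclareMathOperator{\Pic}{Pic}
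\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[K3 surfaces with involution]{Gromov--Witten invariants for K3 surfaces with involution and Borcea--Voisin mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a mirror theorem for K3 surfaces with a non-symplectic involution, for all $63$ deformation types which have a mirror. The genus zero Gromov--Witten invariants of the quotient orbifold with two twisted markings are the Fourier coefficients of the period matrix of the fixed curve of the mirror. The identity respects the integral structures and holds on an explicit tube domain. It implies genus zero mirror symmetry for every Borcea--Voisin pair of Calabi--Yau threefolds along Voisin's mirror map. Its simplest case relates the $j$-function to an eta product.
\end{abstract}
\maketitle

\section*{Introduction}
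Mirror symmetry predicts that the Gromov--Witten invariants of a Calabi--Yau orbifold are the coefficients of the periods of another family of varieties. This is well understood for quotients of an elliptic curve $\mathbf E$. Satake--Takahashi \cite{st} computed the potentials of $[\mathbf E/\mu_2]$ and $[\mathbf E/\mu_3]$ as quasi-modular forms and identified their mirrors. See \cite{ks,mr} for the other quotients and for higher genus, and \cite{imrs} for quotients of Fermat hypersurfaces. In dimension two the counterpart of $[\mathbf E/\mu_2]$ is the quotient of a K3 surface by a non-symplectic involution. The upper half plane is then replaced by a domain of type IV, and the expected mirror is given by the construction of Borcea \cite{bo} and Voisin \cite{vo}.

Let $(S,\iota)$ be a K3 surface with a non-symplectic involution. Put $\X:=[S/\iota]$ and $M:=H^2(S,\ZZ)^\iota$. Denote by $\varpi:S\to Y:=S/\iota$ the quotient map and by $C_1,\dots,C_n$ the components of the fixed curve. A \emph{root} is a lattice vector of square $-2$. The roots of $M$ divide the positive cone into chambers. Let $\K$ be the chamber containing the invariant ample classes, and put
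\[
\T:=\{\kappa\in M_\CC\mid \im\kappa\in\K,\ (\im\kappa)^2>2\}.
\]
Let $\wM:=\ZZ\oplus M\oplus\ZZ$, with $(e,m,e')^2=m^2-2ee'$. We say that $(S,\iota)$ \emph{has a mirror} if $\wM$ is the anti-invariant lattice of some K3 surface with a non-symplectic involution. This happens for $63$ of the $75$ deformation types. Each $\kappa\in\T$ then determines a pair $(\check S_\kappa,\check\iota)$ with period
\[
e^\kappa:=(1,\kappa,\kappa^2/2)\in\wM_\CC .
\]
This is the mirror map of \cite{vo,do}. The fixed curve $\check C_\kappa$ of $\check\iota$ has total genus $n$.

Put $\V:=[(S\times\mathbf E)/(\iota,-1)]$. For $t$ in the upper half plane $\HH$, let $\check V_{\kappa,t}$ be the crepant resolution of the quotient of $\check S_\kappa\times\CC/(\ZZ+t\ZZ)$ by $(\check\iota,-1)$. Borcea and Voisin showed that these threefolds have mirror Hodge numbers. In terms of orbifold Gromov--Witten theory, the enumerative content of their duality is the following:

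\begin{conj*}[Borcea--Voisin mirror symmetry]
Over $\T\times\HH$, there should be an isomorphism between two variations of Hodge structure with complex coefficients:
\begin{enumerate}
\item the one given by the small quantum connection on $H^{\rm even}_{orb}(\V)$,
\item the one given by the Gauss--Manin connection on $H^3(\check V_{\kappa,t})$.
\end{enumerate}
\end{conj*}

The duality has been studied at length at the level of cohomology groups, see \cite{abs,ckv}. The closest result on Gromov--Witten invariants known to us is due to Schaug \cite{sch1,sch2}. He considers threefolds birational to weighted hypersurfaces. For one mirror pair he shows that a three-parameter $I$-function solves the Picard--Fuchs system, and for the others he checks a part of that system. For genus one questions on surfaces with trivial first Chern class, see \cite{ae}.

The untwisted sector has no quantum corrections, so the Conjecture is really about the curve $\check C_\kappa$. It predicts a formula for the periods of this curve in terms of the periods of the K3 surface containing it. Let $\phi_i$ be the unit class of the twisted sector $[C_i/\iota]$. For $\beta\in H_2(Y,\ZZ)$ put
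\[
N_{ij}(\beta):=\langle\phi_i,\phi_j\rangle^\X_{0,2,\beta},\qquad
q^\beta:=e^{\pi\ii(\kappa,\varpi^*\beta)} .
\]
These invariants are virtual counts of $\iota$-invariant rational curves on $S$. Define
\[
\tau_{ij}(\kappa):=\delta_{ij}\left(\frac{(\kappa,C_i)}{2}+\frac{\log 2}{2\pi\ii}\,C_i^2\right)
+\frac1{2\pi\ii}\sum_{\beta\ne0}N_{ij}(\beta)q^\beta ,
\]
\[
L:=\{x\in\ZZ^n\mid x_1\equiv\dots\equiv x_n \bmod 2\},
\]
and let $L^*\subset\QQ^n$ be the dual lattice of $L$. Our main result is:

\begin{main*}
Suppose that $(S,\iota)$ has a mirror. Then the series $\tau(\kappa)$ converges absolutely for all $\kappa\in\T$, and
\[
\Jac(\check C_\kappa)\simeq \CC^n/(L\,\tau(\kappa)+L^*)
\]
as principally polarized abelian varieties. In other words, the Gram matrix of $\tau(\kappa)$ in a basis of $L$ is a period matrix of $\check C_\kappa$.
\end{main*}

For example, when $M$ has rank $19$ this expresses the Jacobian of a plane sextic by the $19$ periods of the double plane. By the Torelli theorem for curves, it inverts the period map of K3 surfaces of degree two over $\T$. The chief consequence is:

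\begin{thm*}
The Conjecture holds for every $(S,\iota)$ which has a mirror.
\end{thm*}

If $M$ has rank at least three, the WDVV equation reconstructs the whole Frobenius manifold of $\X$ from $\tau$ and the invariants of degree zero (Theorem~\ref{thm:wdvv}). In rank one we meet an eta product which occurs in \cite{st} in the uniformization of the Hesse pencil:

\begin{thm*}
Let $S$ be a double plane branched along a smooth sextic, and let $N_d$ be the invariant $N_{11}$ in degree $d$. With $j(q)=q^{-1}+744+\cdots$ we have
\[
j(q)=1728+64\left(\frac{\eta(Q)}{\eta(Q^3)}\right)^{12},\qquad
Q:=64\,q\exp\Big(\frac13\sum_{d\ge1}N_dq^d\Big).
\]
\end{thm*}

The proof of the Main Theorem has two steps. We first treat two types, whose mirrors are the double covers of $\PP^2$ and $\PP^1\times\PP^1$. Here we use the toric mirror theorem \cite{ccit1,ccit2} and adapt Iritani's method \cite{ir1,ir2} of computing one period over a positive real cycle. A Laplace transform of half-integral order carries his formula to the curve $\check C_\kappa$. We then show that the Main Theorem is preserved when a $(-2)$-curve of $S$ is contracted and smoothed, and that this operation reaches all the other types with non-empty fixed curve. On the Gromov--Witten side this step is modelled on \cite{lr,ab}. On the period side it is modelled on Yoshikawa's induction along the discriminant \cite{yo}.

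We do not treat higher genus, the twelve types without a mirror, or the deformations of the threefolds in the directions of their twisted sectors.

\section{Gromov--Witten theory for K3 orbifolds}
We recall Nikulin's classification (see \cite{an}). The deformation class of $(S,\iota)$ is determined by its \emph{type} $(r,a,\delta)$. Here $r$ is the rank of $M$, $M^*/M\simeq(\ZZ/2)^a$, and $\delta\in\{0,1\}$ is the parity of the discriminant form. The fixed locus is empty for $(10,10,0)$ and consists of two elliptic curves for $(10,8,0)$. Otherwise it consists of a curve of genus $(22-r-a)/2$ and $(r-a)/2$ rational curves. The mirror has type $(20-r,a,\delta)$. By Nikulin's table it exists exactly when
\begin{equation}\label{eq:types}
r+a\le20,\qquad (r,a,\delta)\neq(14,6,0).
\end{equation}
The Main Theorem is empty for $(10,10,0)$, so we assume $n\geq1$. Then $Y$ is a rational surface.

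A pair is determined up to isomorphism by the Hodge structure on its anti-invariant lattice, and every period which is orthogonal to no root occurs (see \cite{yo,ma}). If $e^\kappa$ is orthogonal to a root $(e,m,e')$ with $e\ne0$, then $(\kappa-m/e)^2=-2/e^2$. Since $M$ is hyperbolic, this forces $(\im\kappa)^2\le2$. Hence, for $(\im\kappa)^2>2$,
\begin{equation}\label{eq:roots}
\text{the roots orthogonal to $e^\kappa$ have the form $(0,m,(\kappa,m))$ with $m\perp\im\kappa$.}
\end{equation}
In particular $\check S_\kappa$ is defined for all $\kappa\in\T$.

We use the Gromov--Witten invariants of \cite{agv}, and complex degrees. Let $\pt_i$ be the point class of $C_i$, regarded in the twisted sector. It has degree $3/2$, the class $\phi_i$ has degree $1/2$, and $(\phi_i,\pt_j)=\delta_{ij}/2$. We normalize the $J$-function as $J(\mathbf t,z)=1+\mathbf t/z+O(z^{-2})$.

\begin{lem}\label{lem:J}
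At $\mathbf t=2\pi\ii\kappa$ we have $J=e^{2\pi\ii\kappa/z}$ and
\[
\partial_{\phi_j}J=\frac{\phi_j}{z}+\frac1{z^2}\sum_i\Big(2\pi\ii\,\delta_{ij}(\kappa,C_i)+2\sum_{\beta\neq0}N_{ij}(\beta)q^\beta\Big)\pt_i .
\]
\end{lem}
\begin{proof}
A twisted stable map to $\X$ is an equivariant map to $S$ from a double cover branched at the twisted markings. So the number of twisted markings is even. If the genus is zero and there are none, the cover is trivial. The invariants with $\beta\ne0$ then vanish, as those of $S$ do. With two markings, both twisted, the virtual dimension is zero. Thus only the $N_{ij}(\beta)$ contribute, and the divisor axiom gives the formulas.
\end{proof}

\begin{lem}\label{lem:cont}
If the Main Theorem holds for all $\kappa$ in a non-empty open subset of $\T$, then it holds on $\T$.
\end{lem}
\begin{proof}
The pairs $\check S_\kappa$ form a family locally on $\T$. So $\kappa\mapsto\Jac(\check C_\kappa)$ lifts locally to a holomorphic map to the Siegel half space. Since ${\rm Sp}(2n,\ZZ)$ is countable, two lifts on a connected open set differ by a constant element of it. The lift $\tau|_L$ can therefore be continued along every path, and it extends to the convex domain $\T$. After subtracting its affine part we get a holomorphic function invariant under $2M$. The Fourier series of such a function converges absolutely on the whole tube.
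\end{proof}

\section{Explicit calculations for the types $(19,1,1)$ and $(18,2,0)$}\label{sec:toric}

\begin{thm}\label{thm:toric}
The Main Theorem holds for the types $(19,1,1)$ and $(18,2,0)$.
\end{thm}

The proof occupies this section. Let $\check Y$ be $\PP^2$ or $\PP^1\times\PP^1$, let $\Delta$ be the Newton polygon of $-K_{\check Y}$, and let $\Delta^\circ$ be its polar polygon. List the boundary lattice points of $\Delta$ cyclically as $m_1,\dots,m_k$, where $k=9$ or $8$. Exactly $12-k$ of them are vertices. Consider the graph on $\{0,\dots,k\}$ formed by the cycle $1,\dots,k$ and the edges $\{0,i\}$ for which $m_i$ is a vertex. To its vertices and edges we attach the vectors
\[
b_0:=(0,0,2),\qquad b_i:=(2m_i,-2),\qquad b_{ij}:=\tfrac12(b_i+b_j).
\]
The index $\rho$ will run over these $k+13$ vertices and edges.

The $b_\rho$ generate $N_0:=\ZZ^2\oplus2\ZZ$, and they are exactly the lattice points on the edges of a reflexive polytope for $N_0$. The polar polytope has the vertices $(0,0,\frac12)$ and $(\mu,-\frac12)$, where $\mu$ is a vertex of $\Delta^\circ$. All of its edges have lattice length one. Fix a projective simplicial refinement of the face fan with the rays $b_\rho$. The lattices $N_0\subset\ZZ^3$ give toric orbifolds $\cP_0$ and $\cP=[\cP_0/\mu_2]$, with toric divisors $D_\rho$. Let $S\subset\cP_0$ be the closure of
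\begin{equation}\label{eq:S}
\zeta^2=h(y_1,y_2),\qquad \iota:\zeta\mapsto-\zeta ,
\end{equation}
where $h$ is a general Laurent polynomial with Newton polygon $\Delta^\circ$. After division by $\zeta$, the equation contains all the vertex monomials of the polar polytope. Hence $\X\subset\cP$ is a general section of a globally generated line bundle of class $H:=\sum D_\rho$. Such a bundle is pulled back from the coarse space.

As in \cite{ba}, $S$ is a smooth K3 surface which meets only the open orbit and the orbits whose cones lie over the edges of the polytope. The curves $D_\rho\cap S$ are irreducible because the dual edges have length one. We have $b_i/2\notin N_0$, so $C_i:=D_i\cap S$ is fixed by $\iota$ for $0\le i\le k$. The curve $\wE_{ij}:=D_{ij}\cap S$ joins $C_i$ to $C_j$ and so is not fixed. Thus $n=k+1$, and $C_0=\{h=0\}$ is elliptic. It follows that $(r,a)=(10+k,10-k)$. The complement of the toric boundary in $\X$ is open in $(\CC^*)^2$, and every invariant line bundle on $S$ descends to $\X$. So the $D_\rho$ generate $M$, and comparing ranks gives $H^2(\cP,\CC)=M_\CC$.

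On the other side, for $t=(s,v)\in(\CC^*)^2\times\CC^*$ put
\[
W:=\sum_\rho c_\rho t^{b_\rho}=c_0v^2+(1-g(s))+f(s)v^{-2} .
\]
Thus $g=1-\sum c_{0i}s^{m_i}$ is a section of $-K_{\check Y}$, and $f$ is a section of $-2K_{\check Y}$. With $w=v^2$, the equation $W=1$ reads $c_0w^2-gw+f=0$. It defines the double cover $\check S_c$ of $\check Y$ branched along
\[
\check C_c:\quad G:=g^2-4c_0f=0 .
\]
For general $c$ the curve $\{f=0\}$ is smooth by Bertini's theorem, and hence so is $\check C_c$.

\subsection{Two periods}
For variables $x_0,\dots,x_k$ consider the series
\begin{equation}\label{eq:I}
I_\cP(c,x,z):=\sum_{l,\nu}\frac{x^\nu}{\nu!\,z^{|\nu|}}\prod_\rho\left(c_\rho^{\,l_\rho+D_\rho/z}\,
\frac{\prod_{e\le0}(D_\rho+ez)}{\prod_{e\le l_\rho}(D_\rho+ez)}\right)
\mathbf 1_{\sum\langle-l_\rho\rangle b_\rho}.
\end{equation}
Here $e$ runs over $l_\rho+\ZZ$, $\langle\ \rangle$ is the fractional part, $|\ |$ is the sum of the entries, and $\mathbf 1_b$ is the unit of the sector $b$. The sum is over $\nu\in\ZZ_{\ge0}^{k+1}$ and $l\in\QQ^{k+13}$ such that $\sum l_\rho b_\rho+\frac12\sum\nu_jb_j=0$ and the $b_\rho$ with $l_\rho\notin\ZZ_{\ge0}$ span a cone. Put $d:=|l|+|\nu|/2$. This is the degree of $H$ on the corresponding curve class, a non-negative integer. Let $I_\X$ be obtained by multiplying each term by $\prod_{e=1}^d(H+ez)$ and restricting to $\X$. It is homogeneous of degree zero for $\deg z=1$ and $\deg x_j=1/2$. Hence it has the form $I_0(1+\mathbf t/z+O(z^{-2}))$ with $I_0$ a scalar.

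We use two known results. The mirror theorem for toric complete intersections defined by nef line bundles on the coarse space \cite{ccit2} says that
\begin{equation}\label{eq:ccit}
I_\X=I_0\,J(\mathbf t,z).
\end{equation}
Iritani's formula \cite[Theorem 4.14]{ir1} applies because $H$ is nef and the vectors $b_j/2$ have age at most one. Written in terms of \eqref{eq:I}, it says that for positive $c,x$
\begin{equation}\label{eq:iritani}
\int_{\RR_{>0}^3}e^{-W-\sum x_jt^{b_j/2}}\,d^\times t=\int_{\mathcal I\cP}\widehat\Gamma\cup I_\cP(c,x,-1)
\end{equation}
in the domain of convergence. Here $d^\times t=\prod dt_i/t_i$ and $\mathcal I\cP$ is the inertia stack. On the sector $\sum f_\rho b_\rho$, where $0\le f_\rho<1$, we have
$\widehat\Gamma=\prod_{f_\rho>0}\Gamma(f_\rho+D_\rho)\prod_{f_\rho=0}\Gamma(1+D_\rho)$.

Write $\mathbf t=2\pi\ii\kappa+I_0^{-1}\sum A_{ij}x_j\phi_i+O(x^2)$. This defines $\kappa=\kappa(c)$ and a matrix $A=A(c)$. By \eqref{eq:ccit} and Lemma~\ref{lem:J},
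\begin{gather}
I_\X=I_0\,e^{2\pi\ii\kappa/z}+\sum_{i,j}x_j\Big(\frac{A_{ij}}{z}\phi_i+\frac{B_{ij}}{z^2}\pt_i\Big)+O(x^2),\label{eq:expand}\\
B=\big(4\pi\ii\,\tau(\kappa)-2\log2\,\diag(C_i^2)\big)A .\notag
\end{gather}

Let $\U$ be the set of $c$ such that $-\sum\log|c_\rho|D_\rho$ lies in a far translate of a small open convex cone of ample classes of $\cP$. By Stirling's formula, the terms of $I_\cP(c,x,-1)$ with $|\nu|\le1$ are $O(C^{\|l\|}|c^l|/d!)$ for a constant $C$. So the series in \eqref{eq:expand} converge on $\U$. There $2\pi\ii\kappa-\sum D_\rho\log c_\rho$ is small, and $A\diag(\sqrt{c_j})$ is close to the identity. Hence $A$ is invertible, and the values of $\kappa$ fill an open subset of $\T$ on which $\tau$ converges and $\im\tau>0$. We choose the cone so that one monomial of the discriminant of $G$ dominates. Then $\check C_c$ is smooth for all $c\in\U$.

Let $c\in\U$ be positive. An ample class is a positive combination of the $D_\rho$, so all $c_\rho$ become small after rescaling $t$. Since $W$ is proper and strictly convex in $\log t$, the set $\{W\le1\}\subset\RR^3_{>0}$ is a ball. Its boundary is a sphere $\sigma\subset\check S_c$. Its projection to the $s$-plane is the disc $R:=\{g\ge2\sqrt{c_0f}\}$, whose boundary is an oval $\gamma\subset\check C_c$. Put $\Omega:=d^\times t/dW$, a holomorphic two-form on $\check S_c$, and
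\[
\xi_0:=\frac{g}{\sqrt{c_0}\,G}\,d^\times s,\qquad
\xi_j:=\frac{2\sqrt{c_0}\,s^{m_j}}{G}\,d^\times s\quad(1\le j\le k).
\]
The residues of the $\xi_j$ are a basis of the holomorphic one-forms on $\check C_c$. We normalize this basis as the row vector $\theta:=(2\pi\ii)^{-1}(\Res\xi_j)_j\,A^{-1}$.

\begin{lem}\label{lem:periods}
With suitable orientations,
\[
\int_\sigma\Omega=2\pi^2I_0\Big(\frac{\kappa^2}{2}+1\Big),\qquad
\int_\gamma\theta=(1,\dots,1)\,\tau(\kappa).
\]
\end{lem}
\begin{proof}
Let $(b,\epsilon)$ be $(0,0)$ or $(b_j/2,1/2)$. Accordingly, let $I^b$ denote $I$ or $-\partial I/\partial x_j$, evaluated at $x=0$ and $z=-1$.

\begin{sublem}
We have
\[
\frac{d^2}{d\lambda^2}\bigg|_{\lambda=1}\int_{W\le\lambda}\frac{(\lambda-W)^{1-\epsilon}}{\Gamma(2-\epsilon)}\,t^b\,d^\times t
=\int_{\mathcal I\X}\frac{\widehat\Gamma}{\Gamma(1+H)}\cup I^b_\X .
\]
\end{sublem}
\begin{proof}
Replacing $c$ by $pc$ in \eqref{eq:iritani}, we get
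\[
F(p):=\int_{\RR^3_{>0}}e^{-pW}t^b\,d^\times t=\sum_{d\ge0}\int_{\mathcal I\cP}p^{\,d-\epsilon-H}a_d ,
\]
where $a_d$ is the part of $\widehat\Gamma\cup I^b_\cP$ with the given $d$. The estimate above lets us assume $a_d=O(4^{-d}/d!)$. So $F(p)=O(e^{|p|/2})$ for $|p|\ge1$ and $|\arg p|<\pi$. The integral shows that $F$ is bounded on $\re p=1$. By the Phragm\'en--Lindel\"of principle, $e^{p/2}F(p)$ is bounded on the two quadrants $\re p\le1$, $|\im p|\ge1$.

By Laplace inversion, the integral over $\{W\le\lambda\}$ in the statement equals $\frac1{2\pi\ii}\int_{\re p=1}e^{\lambda p}p^{\epsilon-2}F(p)\,dp$. For $\lambda>1/2$ the bounds just obtained allow us to move the contour to the boundary of the half strip $\re p\le1$, $|\im p|\le1$, and to integrate termwise. Hankel's formula gives
\[
\sum_d\int_{\mathcal I\cP}\frac{\lambda^{1+H-d}}{\Gamma(2+H-d)}\,a_d .
\]
After two differentiations at $\lambda=1$, the factor in front of $a_d$ is
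\[
\frac1{\Gamma(H-d)}=H\cdot\frac{\prod_{e=1}^d(H-e)}{\Gamma(1+H)} .
\]
Since $\X$ is transversal to all toric strata, the factor $H$ restricts the integral to $\mathcal I\X$.
\end{proof}

For $b=0$ the left hand side is $\int_\sigma\Omega$. On the untwisted sector $\widehat\Gamma/\Gamma(1+H)$ is the Gamma class $1-\frac{\pi^2}6c_2(S)$, and $\int_\X=\frac12\int_S$. By \eqref{eq:expand} the right hand side is $-2\pi^2I_0(\kappa^2/2+1)$.

Now let $b=b_j/2$. On $[C_i/\iota]$ the class $\widehat\Gamma/\Gamma(1+H)$ equals $\sqrt\pi\,(1-2\log2\cdot C_i^2\,\pt_i)$, because $\frac{\Gamma'}{\Gamma}(\frac12)-\frac{\Gamma'}{\Gamma}(1)=-2\log2$. So the right hand side is
\[
-\sqrt\pi\cdot2\pi\ii\,\big((1,\dots,1)\tau A\big)_j .
\]
The left hand side is the first derivative of $\pi^{-1/2}\int_{W\le\lambda}(\lambda-W)^{-1/2}t^b\,d^\times t$. Integration in $v$ between the two positive zeros of $\lambda-W$ turns this into
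\[
\frac{\sqrt\pi}{2}\frac{d}{d\lambda}\bigg|_{\lambda=1}\int_{g-2\sqrt{c_0f}\ge1-\lambda}h_j\,d^\times s,
\qquad h_0:=\frac1{\sqrt{c_0}},\quad h_j:=\frac{s^{m_j}}{\sqrt f}\ \ (j\geq1).
\]
The derivative is the integral over $\gamma$ of the residue of $h_j\,d^\times s/(g-2\sqrt{c_0f})$. Along $\gamma$ we have $g+2\sqrt{c_0f}=2g=4\sqrt{c_0f}$, so this residue is $2\Res\xi_j$. This proves the second formula.
\end{proof}

\subsection{Integral structures}
Both formulas of Lemma~\ref{lem:periods} continue analytically to the universal cover of $\U$. Let $\log c_\rho$ increase by $2\pi\ii\,n_\rho$ with $n_\rho\in\ZZ$, and put $m:=\sum n_\rho D_\rho\in M$ and $\varepsilon_i:=(-1)^{n_i}$. By \eqref{eq:I}, the series $I_\X$ is multiplied by $e^{2\pi\ii m/z}$, and on the sector $[C_i/\iota]$ also by $\varepsilon_i$. Thus $\kappa$ becomes $\kappa+m$, and $\tau A$ becomes $\diag(\varepsilon_i)\big(\tau+\frac12\diag((m,C_i))\big)A$. The forms $\xi_j$ change at most by a common sign. Transporting $\sigma$ and $\gamma$, we obtain integral cycles on $\check S_c$ and $\check C_c$ with the periods
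\begin{equation}\label{eq:transport}
2\pi^2I_0\Big(\frac{(\kappa+m)^2}{2}+1\Big)\qquad\text{and}\qquad
\varepsilon\,\tau+\frac12\sum_i\varepsilon_i(m,C_i)\,\mathbf e_i ,
\end{equation}
where $\mathbf e_i$ is the $i$-th unit vector.

\begin{lem}\label{lem:K3}
The anti-invariant lattice $T$ of $\check S_c$ is isometric to $\wM$, and $\check S_c\simeq\check S_{\kappa(c)}$.
\end{lem}
\begin{proof}
The involution preserves $\sigma$ and reverses its orientation, so $\sigma\in T$. The sphere $\sigma$ is totally real, so $\sigma^2=-2$. The form on $M$ takes the value $(C_i,\wE_{ij})=1$. Taking first and second differences in $m$, we see that the functions $(\kappa+m)^2/2+1$ generate the group of all functions $(e^\kappa,\mathbf v)$ with $\mathbf v\in\wM$.

The curve $\check C_c$ is connected of genus $k+1$. So $T$ has rank $12+k$ and discriminant $2^{10-k}$, as does $\wM$. We therefore get an embedding of groups $\wM\subset T$ of finite index. Under it $\int_{\mathbf v}\Omega$ is proportional to $(e^\kappa,\mathbf v)$, and $\sigma=\pm(1,0,1)$. The relation $\int\Omega\wedge\Omega=0$ holds for an open set of $\kappa$. Hence the dual forms of $T$ and $\wM$ define the same quadric, and the two forms are proportional. They agree on $\sigma$, so the embedding is isometric. By the discriminants it is onto.
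\end{proof}

For $k=8$ the invariant lattice of $\check S_c$ is $U(2)$, so $\delta=0$. The surfaces \eqref{eq:S} thus have the types $(19,1,1)$ and $(18,2,0)$.

\begin{lem}\label{lem:curve}
The period lattice of $\theta$ is $L\tau+L^*$, and the intersection form is, up to sign, the standard symplectic form on $L\oplus L^*$.
\end{lem}
\begin{proof}
In \eqref{eq:transport} take for $m$ a sum of some of the $C_i$, and then add $\wE_{ij}$. The differences are the vectors $\frac12(\pm\mathbf e_i\pm\mathbf e_j)$. Our graph is connected, so they generate $L^*=\{y\in\frac12\ZZ^n\mid\sum y_i\in\ZZ\}$. Since $C_i^2$ is even, all the vectors $\varepsilon\tau$ are periods as well, and the sign vectors $\varepsilon$ generate $L$. This gives a flat embedding $L\oplus L^*\subset H_1(\check C_c,\ZZ)$ of finite index.

Write the inverse of the intersection matrix in blocks. Riemann's first relation takes the form
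\[
\tau P\tau+\tau Q-{}^tQ\,\tau+P'=0 ,
\]
where $P,P',Q$ are constant and $P,P'$ are alternating. The classes $C_i$ are linearly independent, since they are non-zero, mutually orthogonal, and only $C_0$ is isotropic. The terms of the relation which involve no $q^\beta$ therefore give $P=P'=0$ and show that $Q$ is diagonal. What remains is $(Q_{jj}-Q_{ii})\tau_{ij}=0$. For each edge we have $\tau_{ij}\ne0$, because the rigid curve $\wE_{ij}$ gives $N_{ij}(\varpi(\wE_{ij}))=1$. So $Q$ is a scalar. The intersection form is thus an integer multiple of the standard form on $L\oplus L^*$. It suffices to find two elements with intersection number $\pm1$.

Choose an interior point $s^0$ of $R$ and let $\mathbf T:=\{|s_1|=s^0_1,\ |s_2|=s^0_2\}$. On $\mathbf T$ we have $|4c_0f|<|g|^2$ and $|1-g|<1$. The torus $\mathbf T$ is homologous to zero in $\check Y$. So in $\check Y\setminus\check C_c$ it is homologous to the tube over an integral one-cycle $\gamma'$. It meets $R$ transversally in one point, whence $\gamma\cdot\gamma'=\pm1$. Expand $\xi_j$ on $\mathbf T$ in powers of $f$ and of $1-g$, and use
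\[
\frac{4^e\,e!}{(2e)!}=\frac{\Gamma(\frac12)}{\Gamma(e+\frac12)},\qquad
\frac{2\cdot4^e\,e!}{(2e+1)!}=\frac{\Gamma(\frac12)}{\Gamma(e+\frac32)} .
\]
We find
\[
\frac1{(2\pi\ii)^2}\int_{\mathbf T}\xi_j=\sum_l\frac{\Gamma(\frac12)\,(|l|+\frac12)!}{\Gamma(1+l_0)\prod_{\rho\ne0}l_\rho!}\,c^l ,
\]
summed over $\sum l_\rho b_\rho+b_j/2=0$ with $l_\rho\in\ZZ_{\ge0}$ for $\rho\ne0$. By \eqref{eq:I} this is $A_{0j}$. Hence $\int_{\gamma'}\theta=\pm\mathbf e_0\in L^*$, and $\gamma,\gamma'$ are the required elements.
\end{proof}

Since $\im\tau>0$, the sign in Lemma~\ref{lem:curve} is fixed by Riemann's inequality. Theorem~\ref{thm:toric} follows from Lemmas~\ref{lem:K3}, \ref{lem:curve} and \ref{lem:cont}.

\section{Calculations for the remaining types}
\subsection{Contracting a root}
Suppose that $\Pic(S)=M$. Let $\wE\subset S$ be a smooth rational curve which is not fixed pointwise, and let $\alpha\in M$ be its class. The involution has two fixed points on $\wE$. At these points $\wE$ crosses fixed curves $C_{i_1}$ and $C_{i_2}$, possibly with $i_1=i_2$. The image $E\subset Y$ is a $(-1)$-curve. Put
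\[
M':=M\cap\alpha^\perp,\qquad \E:=[\wE/\iota],\qquad u:=q^E .
\]

\begin{thm}\label{thm:step}
If $(S,\iota)$ has a mirror and satisfies the Main Theorem, then the same is true for the pairs with invariant lattice $M'$.
\end{thm}
\begin{proof}
We need three lemmas. The first is well known (compare \cite{yo}). It will be applied on both sides of the mirror.

\begin{lem}\label{lem:family}
Let $(S,\iota)$ be any K3 surface with a non-symplectic involution. Let $\wE$ be a smooth rational curve with invariant class $\alpha$, and let $S_0$ be its contraction. Let $\D$ be a small neighbourhood of the period of $S$ in the period domain of the orthogonal complement of $M'=M\cap\alpha^\perp$. Then $(S_0,\iota)$ has a projective deformation over $\D$ with the following properties:
\begin{enumerate}
\item The fibre over a point outside $\alpha^\perp$ is smooth, has that period, and has invariant lattice $M'$.
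\item Near the node the family is $z_1^2+z_2^2+z_3^2=t^2$, where $t$ is an equation of $\alpha^\perp$. The involution is $z\mapsto-z$ if $\wE$ is fixed pointwise, and $z_3\mapsto-z_3$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite{bw}, the Kuranishi space of $S_0$ is the quotient of that of $S$ by the reflection $s_\alpha$, and it is smooth over the deformation space of the node. The fixed locus of $\iota^*s_\alpha$ in the Kuranishi space of $S$ is $\D$. So $\iota$ fixes the image of $\D$ pointwise and acts on the induced family. On the cohomology of a smooth fibre it agrees with $\iota^*$ on $\alpha^\perp$ and preserves the period. Hence it acts by $\iota^*s_\alpha$. An invariant ample class of $S_0$ lies in $M'$ and so extends. The local form follows from the equivariant Morse lemma. The linearized involution is orthogonal of determinant $-1$, because it changes the sign of the two-form.
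\end{proof}

Return to the situation of the Theorem, and let $(S',\iota')$ be a smooth fibre. We mark its data with a prime. Its fixed curve is obtained by joining $C_{i_1}$ and $C_{i_2}$ at a node and smoothing. Thus $L'=\{x\in L\mid x_{i_1}=x_{i_2}\}$. Let $C$ be the reduced curve $C_{i_1}\cup C_{i_2}$. The class of the new component is the projection of $C$ to $M'$, which is $C+\alpha$, and
\begin{equation}\label{eq:square}
(C+\alpha)^2=C^2+2 .
\end{equation}

\begin{lem}\label{lem:local}
We have
\begin{multline*}
\sum_{d>0}\sum_{i,j}N_{ij}(dE)x_ix_ju^d\\
=\tfrac12(x_{i_1}+x_{i_2})^2\log(1+u)+\tfrac12(x_{i_1}-x_{i_2})^2\log(1-u).
\end{multline*}
\end{lem}
\begin{proof}
Maps of class $dE$ factor through $\E$, and the invariants depend only on its normal bundle. So we may replace $S$ by the Hirzebruch surface $\FF_2$, with negative section $\wE$ and two fixed fibres $C_1,C_2$. The case $i_1=i_2$ follows by putting $x_1=x_2$.

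The quotient is a toric orbifold with nef anticanonical class. By \cite{ccit1} its $J$-function is the series \eqref{eq:I} formed with its fan. We keep only the multiples of the extremal class $E$. Put $y:=\sqrt{c_1c_2}/c_E$ and $\ell:=\sum D_\rho\log c_\rho$. The terms without $x$ have $(l_1,l_E,l_2)=(d,-2d,d)$ and give
\[
2\pi\ii\kappa=\ell-\alpha\sum_{d>0}\frac{(2d-1)!}{d!^2}y^{2d}.
\]
Equivalently, $y=u/(1+u^2)$ and $2\pi\ii\kappa=\ell-\alpha\log(1+u^2)$. The terms linear in $x_1$ have $(l_1,l_E,l_2)=(\frac{d-1}2,-d,\frac d2)$. The coefficient of $x_1/\sqrt{c_1}$ is therefore
\[
\frac{\phi_1}{z}+\frac1{z^2}\Big((\ell,C_1)\pt_1-\sum_{d>0\ \rm even}\frac{(2y)^d}{d}\pt_1+\sum_{d>0\ \rm odd}\frac{(2y)^d}{d}\pt_2\Big).
\]
Comparison with the formula of Lemma~\ref{lem:J} gives
\begin{align*}
2\sum N_{11}(dE)u^d&=\log(1+u^2)+\tfrac12\log(1-4y^2)=\log(1-u^2),\\
2\sum N_{12}(dE)u^d&=\tfrac12\log\frac{1+2y}{1-2y}=\log\frac{1+u}{1-u}.\qedhere
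\end{align*}
\end{proof}

\begin{lem}\label{lem:degen}
There are numbers $R_{ij}(\beta)$, indexed by the non-zero effective classes with $\beta\cdot E\ge0$, such that
\[
\sum_{\beta\notin\ZZ E}N_{ij}(\beta)q^\beta=\sum_\beta R_{ij}(\beta)\,q^\beta(1+u^2)^{\beta\cdot E},
\]
and, for $\kappa\in M'_\CC$ and $x\in L'$,
\[
\sum_{\beta'\ne0}\sum_{i,j}N'_{ij}(\beta')x_ix_j\,q^{\beta'}=\sum_\beta\sum_{i,j}R_{ij}(\beta)x_ix_j\,q^\beta\,2^{\beta\cdot E}.
\]
\end{lem}
\begin{proof}
The deformation to the normal cone of $\wE$ degenerates $S$ to $S\cup Z$ with $Z=\FF_2$. Next restrict the family of Lemma~\ref{lem:family} to a disc transversal to $\alpha^\perp$ and blow up the node. This degenerates $S'$ to $S\cup Z$ with $Z$ a quadric. Both degenerations are projective and equivariant. In both the double curve is $\wE$, and $-K_Z=2\wE$. We apply the degeneration formula for orbifolds \cite{af}. It expresses our invariants as sums, over bipartite trees, of products of relative invariants of $(\X,\E)$ and $(\Z,\E)$, where $\Z:=[Z/\iota]$.

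Consider a vertex on the side of $\Z$ whose class has degree $d$ on $\E$. Suppose that it has $e$ untwisted relative markings and $e'$ twisted markings, relative or not. The number $e'$ is even, and each twisted marking has age $1/2$. So the virtual dimension is
\[
d-1+e+e'/2 .
\]
The twisted sectors of $\E$ are points. Hence the insertions at twisted markings have degree zero on their sectors, while each of the others has degree at most one. The vertex can contribute only if $d+e'/2\le1$. If it has an edge then $d>0$. It follows that $e'=0$ and $d=e=1$, and the insertion is the point class of $E$.

A tree with no vertex on the side of $\X$ has $d=0$. It occurs only for $\FF_2$ and accounts for the classes in $\ZZ E$. Every other tree has a single vertex on the side of $\X$, of some class $\beta$. This vertex carries both markings and has $\beta\cdot E$ leaves attached with contact order one. Let $R_{ij}(\beta)$ be its relative invariant divided by $(\beta\cdot E)!$.

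A leaf has no twisted points, so it lifts to $Z$. It counts rational curves of degree one on $\wE$ through a given point of $\wE$. On the quadric these are the two rulings, and the leaf contributes $2$. The pair $(\FF_2,\wE)$ is a deformation of the quadric with its conic. The two rulings become the class of a fibre, and that class plus the negative section. They map to $0$ and $2E$ in $Y$, so the leaf contributes $1+u^2$.
\end{proof}

We now pass to the limit. Let $\kappa'\in M'_\CC$, with $\im\kappa'$ in the relative interior of the wall $\overline\K\cap\alpha^\perp$ and $(\im\kappa')^2>2$. This interior consists of ample classes of $S_0$ and so lies in $\K'$. Thus these $\kappa'$ form an open subset of $\T'$. Put $\kappa:=\kappa'-t\alpha$, so that $u=e^{2\pi\ii t}$. For small $\im t>0$ we have $\kappa\in\T$.

Write $\beta=\beta'-eE$ with $\beta'\cdot E=0$. The first series of Lemma~\ref{lem:degen} becomes
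\[
\sum_{\beta'}q^{\beta'}F_{\beta'}(u),\qquad F_{\beta'}(u):=\sum_{e\ge0}R_{ij}(\beta'-eE)(u+u^{-1})^e .
\]
Each $F_{\beta'}$ is a finite sum. By hypothesis the series converges absolutely on a circle $|u|=u_0<1$. The $F_{\beta'}$ are invariant under $u\mapsto u^{-1}$. So by the maximum principle the series converges normally on $u_0\le|u|\le u_0^{-1}$. In particular $\tau'(\kappa')$ converges absolutely. Together with Lemma~\ref{lem:local} we obtain
\begin{equation}\label{eq:limit}
x\,\tau(\kappa)\,{}^tx=\frac{\log(1-u)}{\pi\ii}\Big(\frac{x_{i_1}-x_{i_2}}2\Big)^2+(\text{a form holomorphic at }t=0).
\end{equation}
At $t=0$ the holomorphic part restricts on $L'$ to $\tau'(\kappa')$. For the terms with $\beta'\neq0$ this is Lemma~\ref{lem:degen}. For the constant term, Lemma~\ref{lem:local} supplies $2x_{i_1}^2\log2$, which is the amount required by \eqref{eq:square}.

Take $\im\kappa'$ so large that $\im\tau'(\kappa')>0$, and let $t\to0$ along the imaginary axis. Choose a basis of $L$ extending one of $L'$. By \eqref{eq:limit}, at most the last diagonal entry of the period matrix diverges, and then its imaginary part tends to $+\infty$. Hence, in the Satake compactification,
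\begin{equation}\label{eq:satake}
\lim_{t\to0}\Jac(\check C_\kappa)=\CC^{n'}/(L'\tau'(\kappa')+L'^*).
\end{equation}

We compute the same limit geometrically. Embed $\wM$ in the K3 lattice as the anti-invariant lattice of $\check\iota^*$, with orthogonal complement $\check M$. The involution $\check\iota^*s_\alpha$ has anti-invariant lattice $\wM\cap\alpha^\perp=\wM'$. Choose a general $h\in\check M$ with $h^2>0$. By \eqref{eq:roots}, the only roots of the K3 lattice orthogonal to both $h$ and $e^{\kappa'}$ are $\pm\alpha$. So there is a marked K3 surface with period $e^{\kappa'}$ on which $h$ is nef and $\alpha$ is the class of a smooth rational curve. The class $Nh-\alpha$ is ample for large $N$ and is fixed by $\check\iota^*s_\alpha$. By the Torelli theorem this isometry comes from an involution. Therefore $(S',\iota')$ has a mirror, and the pair just constructed is $\check S'_{\kappa'}$.

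Apply Lemma~\ref{lem:family} to this pair and to $\alpha$. The smooth fibres are the $\check S_\kappa$. By (2), the curves $\check C_\kappa$ tend to a curve with at most one node. Its normalization is $\check C'_{\kappa'}$, up to a rational component. So the limit in \eqref{eq:satake} is $\Jac(\check C'_{\kappa'})$. Lemma~\ref{lem:cont} completes the proof of Theorem~\ref{thm:step}.
\end{proof}

\subsection{Proof of the Main Theorem}
We use descending induction on $r$. In view of Theorems~\ref{thm:toric} and \ref{thm:step}, it remains to prove:

\begin{lem}
Let $M'$ have a type satisfying \eqref{eq:types}, other than $(19,1,1)$, $(18,2,0)$ and $(10,10,0)$. Then $M'$ arises as in Theorem~\ref{thm:step} from a pair whose type satisfies \eqref{eq:types} and has $\delta=1$.
\end{lem}
\begin{proof}
Root lattices are taken negative definite. If $\Pic(S)=M$, every root of $M$ is conjugate under the Weyl group to the class of a smooth rational curve. We must ensure that this curve is not fixed pointwise.

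Suppose first that $r'+a'\le18$. Take $M=M'\oplus A_1$, of type $(r'+1,a'+1,1)$, and let $\alpha$ generate $A_1$. Then $(\alpha,M)\subset2\ZZ$. Assume that a conjugate of $\alpha$ is a fixed curve $C_1$. Then $\varpi(C_1)\cdot\beta=(C_1,\varpi^*\beta)$ is even for all $\beta$, so $\varpi(C_1)$ is divisible by two in $\Pic(Y)$. Hence $\mathcal O(C_1)$ is pulled back from $Y$. Its section is an eigenvector of $\iota$ which vanishes to first order along $C_1$. It is therefore anti-invariant and vanishes on the whole fixed curve. So the fixed curve is a single rational curve, which contradicts $r+a\le20$.

The types with $r+a=20$ and $\delta=1$ are, for $r=19,\dots,10$,
\begin{gather*}
UE_8^2A_1,\quad UE_8E_7A_1,\quad UE_7^2A_1,\quad UE_7D_6A_1,\quad UD_6^2A_1,\\
UD_6D_4A_1^2,\quad UD_4^2A_1^3,\quad UD_4A_1^6,\quad UA_1^9,\quad\langle2\rangle A_1^9 ,
\end{gather*}
where juxtaposition means orthogonal sum. Each lattice after the first is the orthogonal complement of a root $\alpha$ in its predecessor $M$. This root lies in a summand $E_8$, $E_7$, $D_6$, $D_4$ or $U$. In every case $\alpha$ belongs to a sublattice $A_2\subset M$. (For $U$, use the sum of an isotropic vector of $U$ and a root of $A_1$.) This sublattice is primitive, since $A_2$ has no proper even overlattice. Move a general positive vector of $A_2^\perp$ into the nef cone. Then $A_2$ is spanned by two rational curves which meet. Both are conjugate to $\alpha$, and at most one is fixed pointwise because the fixed curve is smooth.
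\end{proof}

\section{Consequences}
\subsection{Borcea--Voisin threefolds}
\begin{thm}
If $(S,\iota)$ has a mirror, the small quantum connection of $\V$ converges on $\T\times\HH$. With its degree filtration, it is isomorphic to the Gauss--Manin connection on $H^3(\check V_{\kappa,t},\CC)$ with its Hodge filtration.
\end{thm}
\begin{proof}
The twisted sectors of $\V$ are four copies of each $[C_i/\iota]$, indexed by the two-torsion points of $\mathbf E$. They have age one, and
\[
H^{\rm even}_{orb}(\V)=\big(\wM_\CC\otimes H^{\rm even}(\mathbf E)\big)\oplus\Big(\bigoplus_i\CC\phi_i\oplus\CC\pt_i\Big)^{\oplus4}.
\]
A three-point invariant has zero or two twisted markings. If it has none, it vanishes in non-zero degree, as in Lemma~\ref{lem:J}. If it has two, the double cover has genus zero and maps to a two-torsion point of $\mathbf E$. The pull-back of $T\mathbf E$ has no invariant cohomology, so the invariant is that of $\X$.

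The connection therefore preserves the decomposition. On the first summand it is the variation generated by $e^\kappa\otimes(1,t)$. On each of the other four it is $\nabla\phi_j=4\pi\ii\sum_id\tau_{ij}\,\pt_i$ and $\nabla\pt_i=0$. By the Main Theorem this is the Gauss--Manin connection on $H^1(\check C_\kappa)$. We conclude by the decomposition \cite{vo}
\[
H^3(\check V_{\kappa,t})=\big(H^2(\check S_\kappa)^-\otimes H^1(\CC/(\ZZ+t\ZZ))\big)\oplus H^1(\check C_\kappa)(-1)^{\oplus4}.\qedhere
\]
\end{proof}

\subsection{Genus zero potential}
The following uniqueness statement is analogous to those of \cite{st}. Its proof uses the method of \cite{km}. We work with the subspace of $H^*_{orb}(\X)$ spanned by $1$, the divisors, the point class $\pt$, and the $\phi_i$ and $\pt_i$.

\begin{thm}\label{thm:wdvv}
Let $r\ge3$. Then the genus zero potential of $\X$ is determined by $\tau$, the invariants of degree zero, the WDVV equation, and the unit, divisor and dimension axioms.
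\end{thm}
\begin{proof}
Suppose that two solutions differ. Choose a class $\beta$ of minimal degree, and then a minimal number $e$ of insertions, for which they differ. Let $[\cdots]$ denote the difference of the correlators of class $\beta$. We may assume that no insertion is the unit or a divisor. The dimension axiom then reads $\#\phi=2+\#\pt_i+2\#\pt$, so $e\ge4$. For a divisor $D$ and correlators with $e$ insertions, the WDVV equation and minimality give
\begin{equation}\label{eq:move}
[D\gamma_1,\gamma_2,\dots]=[\gamma_1,D\gamma_2,\dots].
\end{equation}
For ample $D$, the class $\pt$ is a multiple of $D^2$, the class $\pt_i$ is a multiple of $D\phi_i$, and $D\pt_i=0$. So \eqref{eq:move} shows that $[\cdots]$ vanishes if it contains $\pt$, or two of the $\pt_i$.

There remain $Q_1:=[\pt_i,\phi_j,\phi_k,\phi_l]$ and $Q_2:=[\phi_i,\pt_j,\phi_k,\phi_l]$. Apply the WDVV equation to $\phi_i,\phi_j,D,D'$ with the extra insertions $\phi_k,\phi_l$. A correlator of degree zero with a divisor and more than three insertions vanishes, so we get
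\[
\tfrac12(D,D')\,[\pt,\phi_i,\phi_j,\phi_k,\phi_l]=(D,C_i)(D'\cdot\beta)Q_1+(D',C_j)(D\cdot\beta)Q_2 .
\]
As a bilinear form in $D$ and $D'$, the right hand side has rank at most two. So both sides vanish. For $D=D'$ ample this gives $(D,C_i)Q_1=-(D,C_j)Q_2$, whereas \eqref{eq:move} gives $(D,C_i)Q_1=(D,C_j)Q_2$. Hence $Q_1=0$, a contradiction.
\end{proof}

\subsection{The double plane}
\begin{thm}
For the type $(1,1,1)$ we have $j(q)=1728+64\,(\eta(Q)/\eta(Q^3))^{12}$, where $Q=64\,q\exp(\frac13\sum N_dq^d)$.
\end{thm}
\begin{proof}
Let $\kappa$ be $t$ times the ample generator of $M$, and put $q=e^{2\pi\ii t}$. We have $(\kappa,C_1)=6t$ and $C_1^2=18$, so $e^{2\pi\ii\tau}=Q^3$. The mirrors have type $(19,1,1)$ and are given by \eqref{eq:S} with $h=y_1+y_2+(y_1y_2)^{-1}-\psi$. The period of this surface over $|y_1|=|y_2|=1$ is proportional to
\[
\sum_{d\ge0}\frac{(6d)!}{(3d)!\,d!^3}\,(64\psi^3)^{-d}.
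\]
The hypergeometric equation of this series is uniformized by $64\psi^3=j$ (see \cite{ly}). So $t$ is the uniformizing variable up to a M\"obius transformation. This transformation conjugates the monodromy group ${\rm PSL}_2(\ZZ)$ into ${\rm O}^+(\wM)/\pm1={\rm PSL}_2(\ZZ)$, and hence lies in that group. Thus $j(q)=64\psi^3$.

Put $T:=\psi^3-27$. The fixed elliptic curve $\{h=0\}$ has $j$-invariant $(T+27)(T+3)^3/T$, and by the Main Theorem this equals $j(Q^3)$. The same identity holds classically for the Hauptmodul $(\eta(Q)/\eta(Q^3))^{12}$ of $\Gamma_0(3)$. Both $T$ and this Hauptmodul have leading term $Q^{-1}$, so they coincide.
\end{proof}

\begin{rem}
The formula gives $N_1=648$, $N_2=142884$ and $N_3=44901216$. The first number is twice the number $324$ of bitangents of a smooth sextic. A sextic with one node has $276$ bitangents, and $24$ lines through the node are tangent to it elsewhere. In this case Lemma~\ref{lem:degen} reads $648=2\cdot276+2\cdot(2\cdot24)$.
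\end{rem}

\begin{thebibliography}{99}
{\small
\bibitem{ae} G.~Ab\'anades-Joglar and D.~Eriksson, {\it Genus one mirror symmetry and surfaces with trivial first Chern class}, arXiv:2611.34594.
\bibitem{ab} D.~Abramovich and A.~Bertram, {\it The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbf F_2$}, Contemp. Math. {\bf 276} (2001), 83--88.
\bibitem{af} D.~Abramovich and B.~Fantechi, {\it Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 16} (2016), 519--579.
\bibitem{agv} D.~Abramovich, T.~Graber and A.~Vistoli, {\it Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. {\bf 130} (2008), 1337--1398.
\bibitem{an} V.~Alexeev and V.~Nikulin, {\it Del Pezzo and K3 surfaces}, MSJ Memoirs {\bf 15} (2006).
\bibitem{abs} M.~Artebani, S.~Boissi\`ere and A.~Sarti, {\it Borcea--Voisin Calabi--Yau threefolds and invertible potentials}, arXiv:1501.07895.
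\bibitem{ba} V.~Batyrev, {\it Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. {\bf 3} (1994), 493--535.
\bibitem{bo} C.~Borcea, {\it K3 surfaces with involution and mirror pairs of Calabi--Yau manifolds}, Mirror symmetry II, AMS/IP Stud. Adv. Math. {\bf 1} (1997), 717--743.
\bibitem{bw} D.~Burns and J.~Wahl, {\it Local contributions to global deformations of surfaces}, Invent. Math. {\bf 26} (1974), 67--88.
\bibitem{ckv} A.~Chiodo, E.~Kalashnikov and D.~C.~Veniani, {\it Semi-Calabi--Yau orbifolds and mirror pairs}, arXiv:1509.06685.
\bibitem{ccit1} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, {\it A mirror theorem for toric stacks}, Compos. Math. {\bf 151} (2015), 1878--1912.
\bibitem{ccit2} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, {\it Some applications of the mirror theorem for toric stacks}, Adv. Theor. Math. Phys. {\bf 23} (2019); arXiv:1401.2611.
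\bibitem{do} I.~Dolgachev, {\it Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. {\bf 81} (1996), 2599--2630.
\bibitem{ir1} H.~Iritani, {\it An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. {\bf 222} (2009), 1016--1079.
\bibitem{ir2} H.~Iritani, {\it Quantum cohomology and periods}, Ann. Inst. Fourier {\bf 61} (2011), 2909--2958.
\bibitem{imrs} H.~Iritani, T.~Milanov, Y.~Ruan and Y.~Shen, {\it Gromov--Witten theory of quotients of Fermat Calabi--Yau varieties}, Mem. Amer. Math. Soc. {\bf 269} (2021), no. 1310.
\bibitem{km} M.~Kontsevich and Yu.~Manin, {\it Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. {\bf 164} (1994), 525--562.
\bibitem{ks} M.~Krawitz and Y.~Shen, {\it Landau--Ginzburg/Calabi--Yau correspondence of all genera for elliptic orbifold $\PP^1$}, arXiv:1106.6270.
\bibitem{lr} A.-M.~Li and Y.~Ruan, {\it Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3-folds}, Invent. Math. {\bf 145} (2001), 151--218.
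\bibitem{ly} B.~Lian and S.-T.~Yau, {\it Arithmetic properties of mirror map and quantum coupling}, Comm. Math. Phys. {\bf 176} (1996), 163--191.
\bibitem{ma} S.~Ma, {\it Rationality of the moduli spaces of 2-elementary K3 surfaces}, J. Algebraic Geom. {\bf 24} (2015); arXiv:1110.5110.
\bibitem{mr} T.~Milanov and Y.~Ruan, {\it Gromov--Witten theory of elliptic orbifold $\PP^1$ and quasi-modular forms}, arXiv:1106.2321.
\bibitem{st} I.~Satake and A.~Takahashi, {\it Gromov--Witten invariants for mirror orbifolds of simple elliptic singularities}, Ann. Inst. Fourier {\bf 61} (2011), 2885--2907.
\bibitem{sch1} A.~Schaug, {\it The Gromov--Witten theory of Borcea--Voisin orbifolds and its analytic continuations}, arXiv:1506.07226.
\bibitem{sch2} A.~Schaug, {\it Quantum mirror symmetry for Borcea--Voisin threefolds}, arXiv:1510.08333.
\bibitem{vo} C.~Voisin, {\it Miroirs et involutions sur les surfaces K3}, Ast\'erisque {\bf 218} (1993), 273--323.
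\bibitem{yo} K.-I.~Yoshikawa, {\it K3 surfaces with involution, equivariant analytic torsion, and automorphic forms on the moduli space}, Invent. Math. {\bf 156} (2004), 53--117; {\it II}, J. Reine Angew. Math. {\bf 677} (2013), 15--70.
}
\end{thebibliography}
\end{document}
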